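# The $L_p$-distortion of all quotients of a solvable group of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessera computed the $L_p$-distortion, for $p\ge2$, of three sequences of finite metabelian groups. We compute it up to constant factors, for all $1<p<\infty$, for every finite quotient of every finitely generated virtually solvable group of finite Prüfer rank, and of every lamplighter group $C_m\wr\mathbb Z$. The answer depends only on the orders of two sections of a lower central series. For Tessera's three sequences we also settle the endpoint $p=1$, by embedding them into products of boundedly many trees and a plane.

## 1. Introduction

Write $c_X(Y)$ for the least distortion of an embedding of a metric space $Y$ into a Banach space $X$, and $c_p=c_{L_p}$. A finitely generated group $G$ carries a fixed word metric, and each quotient $Q$ carries the word metric of the image generating set. Closed balls $B_Q(r)$ have the induced metric. For $K\le Q$, put $\operatorname{diam}_QK=\sup_{x\in K}|x|_Q$. The lower central series of $P$ is $(\gamma_iP)_{i\ge1}$, and $P'=\gamma_2P$. The rooted binary tree of depth $h$ is $T_h$.

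### Previous results

Let $BS(1,m)=\mathbb Z[1/m]\rtimes\mathbb Z$ with $m\ge2$, and let $SOL_A=\mathbb Z^2\rtimes_A\mathbb Z$ with $A\in SL_2(\mathbb Z)$ hyperbolic.

- For $2\le p<\infty$, Tessera [T07] proved that $C_m\wr C_n$ and $C_{m^n-1}\rtimes C_n$ have $c_p\asymp(\log n)^{1/p}$, and that $C_n^2\rtimes_A C_{o(A,n)}$ has $c_p\asymp(\log\log n)^{1/p}$. Here $o(A,n)$ is the order of $A$ modulo $n$, and the modulus $m^n$ printed in [T07] should read $m^n-1$. His arguments also give exponent $1/2$ for $1<p<2$. The Euclidean lamplighter case is due to Lee–Naor–Peres [LNP] and Austin–Naor–Valette [ANV].
- Naor and Peres [NP] proved $c_1(C_2\wr C_n)=O(1)$. Ostrovskii and Randrianantoanina [OR] embedded finite lamplighters uniformly into products of trees, and hence into every non-superreflexive space.
- Lafforgue and Naor [LN] proved $c_p(B(r))\asymp(\log r)^{1/\max(2,p)}$ for the Heisenberg group and $1<p<\infty$. Ryoo [Ry] extended this to each fixed group of polynomial growth that is not virtually abelian.

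These lower bounds apply to quotients that contain a large ball of a fixed infinite group. An arbitrary quotient can have new relations at many scales, including very small ones.

### New results

**Theorem 1.** Let $G$ be a finitely generated virtually solvable group of finite Prüfer rank (for example, any polycyclic group or $BS(1,m)$), or let $G=C_m\wr\mathbb Z$. There are a finite-index normal subgroup $H$ and an integer $k\ge2$ with the following property. Let $1<p<\infty$ and $q=\max(2,p)$. Let $Q$ be any quotient of $G$, and let $P$ be the image of $H$ in $Q$.

(a) For all $r\ge1$,
$$c_p(B_Q(r))\asymp\big(\log(2+\min\{r,\operatorname{diam}_QP'\})\big)^{1/q}.$$

(b) If $Q$ is finite, then
$$\boxed{\,c_p(Q)\asymp\Big(\log\,[P':\gamma_kP]+\log\log\big(3|\gamma_kP|\big)\Big)^{1/q}.}$$

The constants depend only on $G$, its generating set, and $p$. The lower bounds hold for every $q$-uniformly convex target, with constants depending on the target.

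The pair $(H,k)$ is described in §5.1. Theorem 1 contains the three theorems of [T07]. Here are two further special cases.

**Corollary 2.** Let $1<p<\infty$ and $q=\max(2,p)$.

(i) Every finite nilpotent group $Q$ of class at most $c$, with any generating set of size at most $d$, satisfies $c_p(Q)\asymp_{c,d,p}(\log(2|Q'|))^{1/q}$.

(ii) Let $G$ be $C_m\wr\mathbb Z$, $BS(1,m)$, or $\mathbb Z^d\rtimes_A\mathbb Z$, where no eigenvalue of $A\in GL_d(\mathbb Z)$ is a root of unity. Every finite quotient satisfies $c_p(Q)\asymp_{G,p}(\log\log(3|Q'|))^{1/q}$.

**Theorem 3.** Let $Q$ be a finite quotient of $G=BS(1,m)$, $SOL_A$ or $C_m\wr\mathbb Z$. In the last case assume that $m$ is prime or that $Q=C_m\wr C_n$. There is an integer $C=C(G)$ such that, if $|Q'|\ge C$, then for some $h\asymp\log|Q'|$ there are embeddings
$$T_h\hookrightarrow Q\hookrightarrow (T_h)^C\times\mathbb R^2$$
of distortion at most $C$. Consequently:

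- $c_p(Q)\asymp c_p(T_h)$ uniformly in $1\le p\le\infty$, and in particular $c_1(Q)=O(1)$;
- a sequence of such quotients of $G$ with $|Q'|\to\infty$ embeds with bounded distortion into a Banach space if and only if that space is not superreflexive.

For $C_m\wr C_n$, Theorem 3 is essentially [OR]. To my knowledge its Baumslag–Solitar and SOL cases are new, as are Theorem 1 and Corollary 2. The main work is the lower bound in Theorem 1, which must hold uniformly over all normal subgroups.

## 2. Conventions and quoted results

Implicit constants never depend on the quotient or on the scale. Changing the generators of $G$ changes all quotient metrics by one bounded factor, so we may choose them freely. We write $[x,y]=xyx^{-1}y^{-1}$.

A Banach space $X$ is *$q$-uniformly convex* if, for some $K$ and all $x,y\in X$,
$$\Big\|\frac{x+y}2\Big\|^q+K^{-q}\Big\|\frac{x-y}2\Big\|^q\le\frac{\|x\|^q+\|y\|^q}2.\tag{1}$$
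This inequality passes to $\ell_q(X)$. It holds in $L_p$ with $q=\max(2,p)$ [BCL].

We use standard facts on nilpotent groups and the Mal'cev correspondence [Se], together with the following three results.

**(T)** If $X$ is $q$-uniformly convex, then $c_X(T_h)\gtrsim(\log h)^{1/q}$. If $X$ is not superreflexive, then $c_X(T_h)$ is bounded by an absolute constant [Bo, Kl].

**(L)** Every finitely generated virtually solvable group of finite Prüfer rank is a quotient of a finitely generated virtually solvable subgroup of some $GL_d(\mathbb Q)$ [KL, §1 and Theorem 1.5].

**(F)** For $G$ as in Theorem 1 there is $C$ such that, for each integer $r\ge1$, some nonempty $F_r\subset B_G(Cr)$ satisfies $|B_G(r)F_r|\le C|F_r|$.

Statement (F) is in [T11] for polycyclic, Baumslag–Solitar and lamplighter groups. For finite Prüfer rank see [CT20]; a proof of that case is included in the appendix.

Theorem 1 passes from a group to its quotients. By (L), **we may assume that $G\le GL_d(\mathbb Q)$ or $G=C_m\wr\mathbb Z$.**

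Given $H$, put $L=2[G:H]$. Equip its image $P$ with the generating set $P\cap B_Q(L)$, which has bounded size. Schreier rewriting gives
$$|x|_P\le|x|_Q\le L|x|_P\qquad(x\in P).\tag{2}$$

## 3. The upper bound

This section follows Tessera's method and works for any finite-index normal subgroup $H$. Since Hilbert space embeds isometrically in every $L_p$, assume $p\ge2$. Put $D=\operatorname{diam}_QP'$ and $R=2\min(r,D)$.

For an integer $s\ge1$, consider on $G$ the function
$$x\longmapsto\big(1-s^{-1}\min\{|g|:x\in gF_s\}\big)_+.$$
Normalize it in $\ell_p(G)$, and push it to $Q$ by taking $\ell_p$-norms on fibres. By (F), this gives a unit vector $\phi_s\in\ell_p(Q)$ supported in $B_Q(Cs)$ whose left translates satisfy $\|g\phi_s-\phi_s\|_p\lesssim|g|_Q/s$. The map
$$f_1(g)=\delta_g\oplus\bigoplus_{1\le2^i\le R}2^i\,g\phi_{2^i}$$
therefore has Lipschitz constant $O((\log(2+R))^{1/p})$.

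If $d(g,g')\le R$, then $\|f_1(g)-f_1(g')\|\gtrsim d(g,g')$. For $d(g,g')\le2C$, use the first coordinate. Otherwise use the largest $i$ with $2C2^i<d(g,g')$, for which the two supports are disjoint. This finishes the case $r\le D$.

For the other case, we show that $Q/P'$ has bounded Euclidean distortion. By (2) and a choice of short coset representatives, it is uniformly bi-Lipschitz to the product of $P/P'$ with a bounded finite set. Write $P/P'=\mathbb Z^n/\Lambda_0\subset\mathbb R^n/\Lambda_0$, with $n$ bounded. A reduced basis of $\Lambda_0$ has orthogonality defect bounded in terms of $n$. Hence $\mathbb R^n/\Lambda_0$ is uniformly bi-Lipschitz to a product of circles and lines, which embeds in $\mathbb R^{2n}$ with bounded distortion.

Let $f_2$ be the resulting Lipschitz map on $Q$. If $d(g,g')>2D$, the images of $g,g'$ in $Q/P'$ are at distance at least $d(g,g')/2$. Thus $f_1\oplus f_2$ proves the upper bound in Theorem 1(a). ∎

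## 4. A lower bound uniform over nilpotent groups

In this section fix $d,j\ge2$ and a $q$-uniformly convex space $X$.

**Proposition 4.** There is $\eta=\eta(d,j)\in(0,1)$ such that the following holds for all sufficiently large $R$. Let $P$ be nilpotent of class at most $j$, with a word metric given by $d$ generators, and suppose $\operatorname{diam}_P\gamma_jP\ge R$. Let $F:B_P(R)\to X$ be $1$-Lipschitz, with
$$\|F(x)-F(y)\|\ge d(x,y)/\Delta\qquad\text{whenever }d(x,y)\ge R^\eta.$$
Then $\Delta\gtrsim(\log R)^{1/q}$. The implicit constant and the threshold for $R$ depend only on $d,j,X$.

### 4.1. An inequality for cocycles

The next lemma is a cocycle form of the inequalities of [LN, Ry]. We give an elementary proof, which starts from the telescoping of ergodic averages in [ANT].

**Lemma 5.** Let $\Gamma$ have a finite symmetric generating set $S$. Let $z\in\Gamma$ be central, with $|z^n|\lesssim n^\theta$ for some $0<\theta<1$. Let $\pi$ be a linear isometric representation on a space satisfying (1). Suppose that $b(gg')=b(g)+\pi(g)b(g')$ and $\|b(s)\|\le1$ for $s\in S$. Then
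$$\sum_{l\ge0}\big(2^{-\theta l}\|b(z^{2^l})\|\big)^q\lesssim1.$$

*Proof.* Put $T=\pi(z)$ and $A_n=\frac1n\sum_{u=0}^{n-1}T^u$. Since $z$ is central, $b_i=(A_{2^i}-A_{2^{i+1}})b$ is a cocycle. Let $\varepsilon_i=\max_{s\in S}\|b_i(s)\|$. Applying (1) to $A_nv$ and $T^nA_nv$ gives
$$\|A_{2n}v\|^q+K^{-q}\|(A_n-A_{2n})v\|^q\le\|A_nv\|^q.$$
Summing over dyadic $n$ shows that $\sum_i\varepsilon_i^q\le|S|K^q$.

Every cocycle $c$ satisfies $c(z^m)=mA_mc(z)$. Therefore
$$A_nc(z^m)=\tfrac mnA_mc(z^n),\qquad(1-T^u)c(z^m)=(1-T^m)c(z^u).$$
If $\|c(s)\|\le\varepsilon$ on $S$, then $\|c(g)\|\le\varepsilon|g|$, so
$$\|A_nc(z^m)\|\lesssim\varepsilon mn^{\theta-1},\qquad\|(1-A_n)c(z^m)\|\lesssim\varepsilon n^\theta.\tag{3}$$

The polynomial $\Phi(x)=3x^2-2x^3$ satisfies
$$\Phi(x)-\Phi(y)=\Psi(x,y)(x-y),\qquad\Psi(x,y)=(2x+y)(1-x)+(x+2y)(1-y).$$
We have $\Phi(A_1)=1$, and $\Phi(A_n)b(z^m)\to0$ as $n\to\infty$ by (3). Hence
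$$b(z^m)=\sum_{i\ge0}\Psi(A_{2^i},A_{2^{i+1}})\,b_i(z^m).$$
Each term of $\Psi$ contains a factor of each of the two kinds in (3). These factors commute and have norm at most $2$, so either estimate may be used. With $m=2^l$ we obtain
$$2^{-\theta l}\|b(z^{2^l})\|\lesssim\sum_{i\ge0}\varepsilon_i\,2^{-\min(\theta,1-\theta)|i-l|}.$$
Young's convolution inequality finishes the proof. ∎

### 4.2. A window of scales

Let $\Gamma$ be free nilpotent of class $j$ and rank $d$. Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_j$ be its rational Lie algebra, of dimension $N$. Choose a graded basis in which $\log\Gamma\subset\mathbb Z^N$. Let $Z$ be the finite set of commutators of weight $j$ in the generators. We use these standard facts:

- $Z$ generates the central subgroup $\gamma_j\Gamma$, and $\log Z$ spans $\mathfrak g_j$.
- For $z\in Z$, $|z^n|\lesssim n^{1/j}$. The $\mathfrak g_i$-component of $\log w$ is $O(|w|^i)$.
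- There is an integer $m_0\ge1$ such that $\exp(m_0\sum_{i=1}^N\log x_i)\in\langle x_1,\dots,x_N\rangle$ for all $x_i\in\Gamma$.

For the last fact, it suffices to treat the generators of a free nilpotent group of rank $N$. There, every element of the rational completion has a power in the group.

The pigeonhole step below is in the spirit of the counting of new relations in [BT].

**Lemma 6.** There is $\eta>0$ such that the following holds for large $R$. If $P=\Gamma/\Lambda$ and $\operatorname{diam}_P\gamma_jP\ge R$, then there are $z\in Z$ and $\rho\in[R^{2\eta},R^{1/6}]$ with
$$|z^n|_P\gtrsim n^{1/j}\qquad\text{whenever }\rho\le n^{1/j}\le\rho^2.$$

*Proof.* Let $W(s)$ be the rational span of $\log(\Lambda\cap B_\Gamma(s))$, and put $B=Nj+1$. Define $s_0<\dots<s_{N+1}=R^{1/2}$ by $s_{i+1}=s_i^{3B}$, and define $\eta$ by $s_0=R^{2\eta}$. By dimension, $W(s_i)=W(s_{i+1})$ for some $i$. Call this space $W$, and set $\rho=s_i^B$, so that $W=W(\rho^3)$.

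The space $W$ has a basis in $\log\Lambda$ with integer coordinates $O(s_i^j)$. For large $R$, all minors of this basis have absolute value at most $\rho$.

Suppose $\mathfrak g_j\subset W$. By Cramer's rule, for each $z\in Z$ some $n_z\log z$ with $1\le n_z\le\rho$ is an integer combination of that basis. Thus $z^{m_0n_z}\in\Lambda$. This gives $\operatorname{diam}_P\gamma_jP=O(\rho)$, a contradiction for large $R$.

By Cramer's rule again, the annihilator of $W$ is spanned by integral linear forms with coefficients bounded by $\rho$. One of them, $\varphi$, is nonzero on $\mathfrak g_j$. Choose $z\in Z$ maximizing $\mu=|\varphi(\log z)|$. Then $\mu\ge1$ and
$$|\varphi(\log w)|\lesssim\mu|w|^j+\rho|w|^{j-1}\qquad(w\in\Gamma).\tag{4}$$

Let $\rho\le n^{1/j}\le\rho^2$, and let $w$ be a shortest element of $z^n\Lambda$. Then $|w|\lesssim n^{1/j}$, so $wz^{-n}\in\Lambda$ has length at most $\rho^3$. Since $z$ is central, $\log w-n\log z\in W$. Therefore $|\varphi(\log w)|=n\mu$, and (4) gives
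$$n\lesssim(|w|+\rho)|w|^{j-1}\lesssim n^{1/j}|w|^{j-1}.$$
Hence $|z^n|_P=|w|\gtrsim n^{1/j}$. ∎

### 4.3. Proof of Proposition 4

Write $P=\Gamma/\Lambda$, and assume $F(1)=0$. Pull $F$ back to $B_\Gamma(R)$, multiply by $\min\{1,(2-4|x|_\Gamma/R)_+\}$, and extend by zero. The resulting $\widetilde F:\Gamma\to X$ is $5$-Lipschitz, is supported in $B_\Gamma(R/2)$, and agrees with the pullback on $B_\Gamma(R/4)$.

Let $\pi$ be right translation on $\ell_q(\Gamma;X)$, and put
$$b(g)=\tfrac15|B_\Gamma(R)|^{-1/q}\big(\pi(g)\widetilde F-\widetilde F\big).$$
This cocycle has norm at most $1$ on generators. Balls in $\Gamma$ are doubling, so summing over $B_\Gamma(R/8)$ gives
$$\|b(g)\|\gtrsim|g|_P/\Delta\qquad\text{if }|g|_\Gamma\le R/8\text{ and }|g|_P\ge R^\eta.$$

Take $z,\rho$ from Lemma 6. For large $R$, both conditions hold for $g=z^{2^l}$ whenever $\rho\le2^{l/j}\le\rho^2$. There are $\gtrsim\log R$ such $l$, and each satisfies $2^{-l/j}\|b(z^{2^l})\|\gtrsim1/\Delta$. Lemma 5 gives $\Delta^{-q}\log R\lesssim1$. ∎

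## 5. Trees in quotients

### 5.1. The choice of $H$ and $k$

Suppose first that $G\le GL_d(\mathbb Q)$. By the Lie–Kolchin theorem, a finite-index subgroup is triangularizable over $\mathbb C$. Its diagonal entries generate a finitely generated subgroup of $\mathbb C^\times$. We can therefore choose a finite-index normal subgroup $H$ that is **triangularizable, with diagonal entries in a torsion-free subgroup of $\mathbb C^\times$**.

For $i\ge2$, the group $\gamma_iH$ is unipotent. Let $\mathfrak e_i$ be the rational Lie algebra spanned by $\log\gamma_iH$. **Choose $k\ge2$ with $\mathfrak e_k=\mathfrak e_{k+1}$.** Put
$$E=\gamma_kH,\qquad M=E/E',\qquad V=M\otimes\mathbb Q\cong\mathfrak e_k/[\mathfrak e_k,\mathfrak e_k].$$

The group $E$ is nilpotent, normal in $G$, and of finite Prüfer rank. The $H/E$-module $M$ is generated by the finitely many commutators of weight $k$ in generators of $H$. It is Noetherian by P. Hall's theorem, so its torsion subgroup has finite exponent.

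Choose $a_1,\dots,a_s\in E$ whose images form a basis of $V$, and let $v:E\to\mathbb Q^s$ be the coordinate homomorphism. Since $\log x$ is a fixed polynomial in the unipotent matrix $x$, there is an integer $A_0\ge2$ with
$$A_0^{|x|}v(x)\in\mathbb Z^s,\qquad\|v(x)\|_\infty\le A_0^{|x|}\qquad(x\in E).\tag{5}$$
Here $|x|=|x|_G$.

We claim:

> **(∗)** There are $t\in H$ and $f\in\mathbb Z[X]$ such that $f(t)M=0$, $f(0)\ne0$, and no root of $f$ is a root of unity.

The composition factors of $V\otimes\mathbb C$ are ratios of diagonal characters, so they have torsion-free images. A nilpotent group has no nonsplit extension between distinct characters. Indeed, such an extension gives a nonabelian subgroup of $\operatorname{Aff}(\mathbb C)$, and such a subgroup is not nilpotent. Since $H/E$ is nilpotent, $V\otimes\mathbb C$ is a direct sum of submodules each having only one type of composition factor.

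The equality $\mathfrak e_k=\mathfrak e_{k+1}$ implies $V=\sum_{g\in H}(g-1)V$. Thus $V\otimes\mathbb C$ has no nonzero trivial quotient, and hence no trivial composition factor. The finitely many characters that occur therefore have kernels of infinite index. Choose $t$ outside these kernels. A suitable integer multiple of its characteristic polynomial on $V$ proves (∗).

For $G=C_m\wr\mathbb Z=\mathcal R\rtimes\langle t\rangle$, where $\mathcal R=(\mathbb Z/m)[t^{\pm1}]$, take **$H=G$ and $k=2$**. Then $E=M=(t-1)\mathcal R$, and (∗) holds with $f=m$.

In the rest of this section, $Q=G/\Lambda$, $\bar E=\gamma_kP$ is the image of $E$, and $\bar M=\bar E/\bar E'$.

### 5.2. Small order implies small diameter

**Lemma 7.** There is $C$ such that, if $|\bar M|\le e^n$ with $n\ge2$, then $\operatorname{diam}_Q\bar E\le n^C$.

The first two steps adapt a familiar argument on linear recurrences modulo one, used for instance by Konyagin for exponential sums.

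*Proof.* **Step 1.** Write $f=\sum_{u=0}^{\sigma}f_uX^u$, with $\sigma=\deg f$. Suppose integers $x_0\ne0,x_1,\dots,x_J$ have absolute value at most $e^n$ and satisfy $\sum_uf_ux_{i+u}=0$ for $0\le i\le J-\sigma$. We show that $J=O(n)$.

There is no such sequence if $\sigma=0$, so assume $1\le\sigma\le J$. The vectors $\mathbf x_i=(x_i,\dots,x_{i+\sigma-1})$ equal $T^i\mathbf x_0$, where $T$ is the companion matrix of $f$. Apply the linear factors of $f(T)$ successively to $\mathbf x_0$. The last nonzero vector obtained is an eigenvector for some root $\alpha$ of $f$. Taking a nonzero coordinate of it gives a linear form $\psi$ with
$$\psi(\mathbf x_i)=\alpha^i\psi(\mathbf x_0)\ne0\qquad(0\le i\le J-\sigma+1).$$
The form $\psi$ has algebraic coefficients and belongs to a finite set depending only on $f$. Hence $\alpha^i$ has logarithmic Weil height $O(n)$. The height of $\alpha$ is positive by Kronecker's theorem, so $J=O(n)$.

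**Step 2.** Let $y\in\bar M$ and $U=\mathbb Z[t^{\pm1}]y$. We show that every element of $U$ is a sum of $O(n^2)$ terms $\pm t^iy$ with $0\le i\le J$, for some $J=O(n)$.

The subgroups $\langle y,ty,\dots,t^iy\rangle$ increase strictly until they equal $U$. So each nonzero character $\xi:U\to\mathbb R/\mathbb Z$ is nonzero on some $t^{i_0}y$ with $i_0=O(n)$.

Represent the values $\xi(t^iy)$, $i\ge i_0$, in $[-\frac12,\frac12)$. As long as their absolute values stay below $\delta=1/\sum_u|f_u|$, they satisfy the recurrence exactly, because the relevant sums are integers of absolute value less than $1$. Multiply them by $|U|$ and apply Step 1. We find $J=O(n)$, independent of $\xi$, such that some $\xi(t^iy)$ with $i\le J$ is at distance at least $\delta$ from $0$.

Consider the random walk on $U$ that stays put with probability $1/2$ and otherwise adds a uniformly chosen term $\pm t^iy$, $0\le i\le J$. Its nontrivial Fourier coefficients are
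$$\frac1{J+1}\sum_{i=0}^J\cos^2\big(\pi\xi(t^iy)\big)\in[0,1-c/n].$$
After $O(n^2)$ steps the sum of the nontrivial coefficients is less than $1$. By Fourier inversion the walk then has full support.

**Step 3.** Consider the subgroups of $\bar M$ generated by the translates of the fixed module generators by $B_H(i)$. They increase strictly until they equal $\bar M$. After discarding redundant generators, $\bar M$ is generated as a group by the images of $O(n)$ elements $y_u\in\bar E$, each of length $O(n)$. By Step 2, every element of $\bar M$ has a representative of length $O(n^4)$.

By bilinearity of commutators, each element of $\gamma_{i+1}\bar E/\gamma_{i+2}\bar E$ is represented by $\prod_u[y_u,x_u]$, where $x_u\in\gamma_i\bar E$ matters only modulo $\gamma_{i+1}\bar E$. Passing to the next layer thus multiplies the length bound by $O(n)$. The number of layers is bounded. ∎

### 5.3. A criterion for trees

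We use the free subsemigroups of affine groups studied in [CT08]. Iterated commutators will show that they survive in the quotient.

**Lemma 8.** Fix a field $\mathbb K$ with an absolute value, $\alpha\in\mathbb K$ with $0<|\alpha|<1$, an element $a\in E$, and $A_1>1$. There is $C_1$ with the following property. Suppose a homomorphism $\ell:E\to(\mathbb K,+)$ satisfies
$$\ell(a)=1,\qquad\ell(txt^{-1})=\alpha\ell(x),\qquad|\ell(x)|\le A_1^{|x|},$$
and vanishes on $\Lambda\cap E\cap B_G(C_1h)$. Then $T_h$ embeds in $B_Q(C_1h)$ with distortion at most $C_1$.

*Proof.* Choose $l$ so that $\beta=\alpha^l$ satisfies $|\beta|\le\min\{1/3,|\alpha-1|^k/6\}$. Put $u=t^l$, $g_0=au^2$ and $g_1=uau$. For a binary word $\epsilon$ of length $n\le h$, set $g_\epsilon=g_{\epsilon_1}\cdots g_{\epsilon_n}$. This defines an $O(1)$-Lipschitz map on $T_h$. Moreover $g_\epsilon=x_\epsilon u^{2n}$, where $x_\epsilon\in E$ and
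$$\ell(x_\epsilon)=\sum_{i=1}^n\beta^{2(i-1)+\epsilon_i}.$$

Take distinct words $\epsilon,\epsilon'$, and let $g=g_\epsilon^{-1}g_{\epsilon'}$. Cancel their common prefix. By symmetry assume that the remaining lengths satisfy $n\ge n'$, so $n\ge1$. We must show $|g|_Q\gtrsim n$.

The difference $\ell(x_{\epsilon'})-\ell(x_\epsilon)$ is a polynomial in $\beta$ with coefficients in $\{0,\pm1\}$, whose constant or linear coefficient is nonzero. Its absolute value is therefore at least $|\beta|/2$. Hence $g=xu^{2n'-2n}$, with $x\in E$ and $|\ell(x)|\ge|\beta|^{1-2n}/2$.

Let $\kappa$ be the $k$-th iterate of $w\mapsto[t,w]$. It maps $G$ into $E$, respects congruence modulo $\Lambda$, and satisfies $|\kappa(w)|\le C|w|$. Since $[t,xt^i]=[t,x]$,
$$|\ell(\kappa(g))|=|\alpha-1|^k|\ell(x)|\ge3^{2n-1}\ge3^n.$$

Let $w$ be a shortest element of $g\Lambda$. Then $\kappa(w)^{-1}\kappa(g)$ lies in $\Lambda\cap E$ and has length $O(h)$. If $C_1$ is large enough, $\ell$ vanishes on it. Thus $3^n\le|\ell(\kappa(w))|\le A_1^{C|w|}$, and $|g|_Q=|w|\gtrsim n$. ∎

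**Proposition 9.** There is $C\ge1$ such that, for every quotient $Q$ and every integer $h\ge2$, either $T_h$ embeds in $B_Q(Ch)$ with distortion at most $C$, or $\operatorname{diam}_Q\gamma_kP\le h^C$.

*Proof.* By Lemma 7, it suffices to show that either Lemma 8 applies or $|\bar M|\le e^{O(h)}$. Only finitely many data $(\mathbb K,|\cdot|,\alpha,a,A_1)$ will occur, all independent of $\Lambda$ and $h$. Take $C_1$ valid for all of them, and put $\Lambda_h=\Lambda\cap E\cap B_G(C_1h)$.

*Linear case.* Let $\mathbb K$ be a splitting field of $f$. For each root $\alpha$, fix an absolute value on $\mathbb K$ with $|\alpha|<1$. One exists by Kronecker's theorem and the product formula. Let $W\subset V$ be the smallest $t$-invariant subspace containing $v(\Lambda_h)$.

Suppose $W\ne V$. An eigenvector of $t$ in the dual of $(V/W)\otimes\mathbb K$ gives a nonzero homomorphism $\ell:E\to\mathbb K$ that vanishes on $\Lambda_h$ and satisfies $\ell(txt^{-1})=\alpha\ell(x)$ for a root $\alpha$. Choose $a\in\{a_1,\dots,a_s\}$ maximizing $|\ell(a)|$, and normalize so that $\ell(a)=1$. By (5), $|\ell(x)|\le A_1^{|x|}$ with $A_1$ independent of $\ell$. So Lemma 8 applies.

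Suppose $W=V$. By Cayley–Hamilton, $V$ is spanned by the vectors $t^iv(\lambda)$ with $0\le i<s$ and $\lambda\in\Lambda_h$. By (5), the group $v(\Lambda\cap E)$ contains $s$ independent integer vectors with entries $e^{O(h)}$. It therefore contains $n\mathbb Z^s$ for some $1\le n\le e^{O(h)}$.

Multiply $n$ by a common denominator for the coordinates of the fixed module generators of $M$, and by the exponent of the torsion subgroup of $M$. The resulting integer annihilates those generators in $\bar M$, and hence annihilates $\bar M$. Since $\bar M$ has bounded Prüfer rank, $|\bar M|\le e^{O(h)}$.

*Lamplighter case.* For each prime $\varpi\mid m$, define $\ell_\varpi:E\to\mathbb F_\varpi(t)$ by dividing by $t-1$ and reducing modulo $\varpi$. Use the $t$-adic absolute value, $\alpha=t$, and $a=t-1\in\mathcal R$. If some $\ell_\varpi$ vanishes on $\Lambda_h$, Lemma 8 applies.

Otherwise each $\bar M/\varpi\bar M$ is a quotient of $\mathbb F_\varpi[t^{\pm1}]/(g)$, for a nonzero polynomial $g$ of degree $O(h)$. Since $m\bar M=0$, this gives $|\bar M|\le m^{O(h)}$. ∎

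## 6. Proof of Theorem 1 and Corollary 2

**The lower bound in (a).** Put $D_j=\operatorname{diam}_Q\gamma_jP$ and $R=\min(r,D_2)$. We may assume that $R$ is large. Let $X$ be $q$-uniformly convex, and let $F:B_Q(R)\to X$ satisfy
$$d(x,y)/\Delta\le\|F(x)-F(y)\|\le d(x,y).$$
We may also assume $\Delta\le\log R$.

The generating set of $P$ in (2) has bounded size. Choose $\eta\in(0,1)$ valid in Proposition 4 for this size and all $2\le j<k$. Set $R_2=R$ and $R_{j+1}=R_j^{\eta/2}$.

Suppose first that $D_k\ge R_k$. Apply Proposition 9 with $h=\lfloor R_k^{1/(2C)}\rfloor$. It gives a copy of $T_h$ in $B_Q(R)$ with bounded distortion, and $\log h\gtrsim\log R$. By (T), $\Delta\gtrsim(\log R)^{1/q}$.

Otherwise, since $D_2\ge R_2$, there is $2\le j<k$ with
$$D_j\ge R_j,\qquad D_{j+1}<R_{j+1}.$$
The subgroup $K=\gamma_{j+1}P$ is then finite. Put $\bar P=P/K$ and $R'=R_j/(2L)$. By (2),
$$\operatorname{diam}_{\bar P}\gamma_j\bar P\ge(D_j-D_{j+1})/L\ge R'.$$
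Every coset in $B_{\bar P}(R')$ lies in $B_Q(R)$. On this ball define
$$\bar F(xK)=\frac1{L|K|}\sum_{w\in K}F(wx).$$

By left invariance and (2), $\bar F$ is $1$-Lipschitz. Since $Kx=xK$, we also have $\|L\bar F(xK)-F(x)\|\le R_{j+1}$. Consequently
$$L\|\bar F(xK)-\bar F(yK)\|\ge\frac{d_{\bar P}(xK,yK)}{\Delta}-2R_{j+1}.$$
For large $R$ we have $(R')^\eta\ge4\Delta R_{j+1}$. So Proposition 4 applies to $\bar F$, with radius $R'$ and with $2L\Delta$ in place of $\Delta$. It gives $\Delta\gtrsim(\log R)^{1/q}$. Together with §3, this proves (a).

**Part (b).** Put $D=D_2$, $n_1=[P':\gamma_kP]$ and $n_2=|\gamma_kP|$. Polynomial growth of $G/E$ gives $n_1\le(2+D)^C$, and counting words gives $n_2\le e^{CD}$.

Conversely, $H'/E$ is finitely generated, so $P'/\gamma_kP$ is generated by elements of bounded length. With Lemma 7, this gives $D\le Cn_1+(2+\log n_2)^C$. Hence
$$\log(2+D)\asymp\log n_1+\log\log(3n_2),$$
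and (b) follows from (a). ∎

**Corollary 2.** For (i), take $G=H$ free nilpotent of class $c$ and rank $d$, realized by unitriangular integer matrices, and take $k=c+1$.

For (ii), take $H=G$ for the first two groups. For the third, use the affine representation and $H=\mathbb Z^d\rtimes l\mathbb Z$ for a suitable $l$. In each case $k=2$ is admissible, and $H'$ has finite index in $G'$. Thus $|P'|\asymp|Q'|$. ∎

## 7. Proof of Theorem 3

Write $G=N\rtimes\langle t\rangle$, with $N$ equal to $\mathbb Z[1/m]$, $\mathbb Z^2$ or $\mathcal R$, and use the standard generators. Let $Q=G/\Lambda$, $\bar N=N/(N\cap\Lambda)$ and $n=\lceil\log|\bar N|\rceil$. Since $G'=(t-1)N$ has finite index in $N$, we have $n=\log|Q'|+O(1)$. We assume that $n$ is large.

### Step 1. Boxes in $N$

For each integer $r\ge1$ there is a symmetric set $\Omega_r$ with
$$N\cap B_G(r)\subset\Omega_r\subset N\cap B_G(Cr),$$
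such that $\Omega_r+\Omega_r$ is covered by $C$ translates of $\Omega_r$.

- For $BS(1,m)$, take $\{um^{-r}:u\in\mathbb Z,\ |u|\le m^{3r}\}$, and use base-$m$ expansions.
- For $SOL_A$, take $\mathbb Z^2\cap[-e^{C'r},e^{C'r}]^2$, and use the exponential distortion of $\mathbb Z^2$ [T07, Lemma 3.2].
- For the lamplighter, take the configurations supported in $[-r,r]$.

### Step 2. Relations are long

We claim that $\operatorname{diam}_Q\bar N=O(n)$, and that every nonzero $x\in N\cap\Lambda$ has $|x|_G\gtrsim n$.

- For $BS(1,m)$, the group $N\cap\Lambda$ is the ideal generated by the integer $|\bar N|$, which is coprime to $m$. Both claims follow from Step 1.
- For $SOL_A$, we have $|\bar N|\mathbb Z^2\subset\Lambda$. Also $x$ and $Ax$ are independent, so $|\bar N|\le|\det(x,Ax)|\lesssim\|x\|^2$. Apply Step 1 again.
- For the lamplighter, $N\cap\Lambda$ is an ideal generated by a polynomial of degree $\asymp n$ whose extreme coefficients are units. Division by it proves the first claim. The support of each nonzero multiple has diameter $\gtrsim n$, which proves the second.

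If $xt^i\in\Lambda$ with $x\in N$ and $i\ne0$, its commutator with a standard generator $a\in N$ is $(t^i-1)a\ne0$. This element has length at most $2|i|+2$, so $|i|\gtrsim n$.

Thus the cycle $Q/\bar N$ has length $\gtrsim n$, and every nontrivial element of $\Lambda$ has length $\gtrsim n$. In particular, for some $c>0$, balls of radius $cn$ in $Q$ and in $G$ are isometric. Proposition 9, applied to $G$ itself, now gives a bounded-distortion embedding $T_h\hookrightarrow Q$ with $h\asymp n$.

### Step 3. Local embeddings

The group $G$ embeds quasi-isometrically into a product of two spaces, each a hyperbolic plane or a regular tree, through its horocyclic product model [Wo]. Each factor embeds quasi-isometrically into a finite product of binary trees [BDS]. Add one coordinate recording a finite colouring of $G$ in which nearby points have different colours. The embedding is then bi-Lipschitz.

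A subset of diameter $O(n)$ of the infinite rooted binary tree lies in a subtree of depth $O(n)$. Hence every ball of radius $cn$ in $Q$ embeds into $(T_{O(n)})^{k_0}$, with $k_0$ and both Lipschitz constants bounded.

### Step 4. A coloured cover

Let $r=\lfloor\delta n\rfloor$, where $\delta>0$ is a small constant, so that $5r<|Q/\bar N|$. We cover $Q$ by pieces of diameter $O(r)$, using boundedly many colours, so that distinct pieces of one colour are more than $r$ apart.

Partition the cycle $Q/\bar N$ into arcs with between $r$ and $2r$ points. Colour the arcs with three colours, giving adjacent arcs different colours.

Let $\Omega$ be the image of $\Omega_{5r}$ in $\bar N$, and write $i\Omega$ for its $i$-fold sumset. Choose $Y\subset\bar N$ maximal such that the sets $y+\Omega$ are disjoint. The sets $y+2\Omega$ cover $\bar N$. Each $y+5\Omega$ contains at most $|6\Omega|/|\Omega|\le C^5$ points of $Y$. So we can colour $Y$ with boundedly many colours such that distinct points of one colour satisfy $y-y'\notin5\Omega$.

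For an arc $\{i,\dots,i+l-1\}$ and $y\in Y$, take the piece
$$\{t^ixt^u:x\in y+2\Omega,\ 0\le u<l\},$$
coloured by the pair of colours. These pieces cover $Q$ and have diameter $O(r)$. Pieces of one colour over different arcs are more than $r$ apart.

Over a single arc, $d(t^ixt^u,t^ix't^{u'})\le r$ implies $|x'-x|_Q\le5r<|Q/\bar N|$. A shortest word for $x'-x$ then has $t$-exponent zero, so $x'-x\in\Omega$. This gives $y'-y\in5\Omega$, and hence $y=y'$ if the colours agree.

### Step 5. Gluing

We use the Lipschitz extension property of metric trees, as in [OR]. Fix a colour. For each piece $U$ of that colour, let $U^+$ be its closed $r/3$-neighbourhood. These neighbourhoods are more than $r/3$ apart. For small $\delta$, Step 3 gives uniformly bi-Lipschitz maps
$$(f_U^1,\dots,f_U^{k_0}):U^+\to(T_{O(n)})^{k_0}.$$

Put $D_0=2\operatorname{diam}_Q\bar N=O(n)$. Each $U^+$ is within distance $D_0$ of at most $e^{O(n)}$ others. Greedily assign binary words $w_U$ of a common length $O(n)$ so that such neighbours get different words. Viewing tree vertices as words, define by concatenation
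$$f^i(x)=w_U\,0^n\,f_U^i(x)\qquad(x\in U^+).$$

These maps are $O(1)$-Lipschitz on $\bigcup U^+$, because different neighbourhoods are $\gtrsim n$ apart and the target has depth $O(n)$. Finite metric trees are injective metric spaces, so each $f^i$ extends to $Q$ with the same Lipschitz constant. Rounding to a nearest vertex increases that constant by at most $1$. Add the coordinate $\min\{r,d(x,\bigcup U)\}$, which takes values in a path.

Take these coordinates for all colours, together with a bi-Lipschitz embedding of the cycle $Q/\bar N$ in $\mathbb R^2$. The resulting map is $O(1)$-Lipschitz. To bound distances from below, let $x$ lie in a piece $U$, and let $y\in Q$.

If $d(x,y)>D_0$, the cycle coordinate separates $x$ and $y$ by $\gtrsim d(x,y)$. Otherwise $d(x,y)=O(n)$, and there are three cases.

- If $y\in U^+$, the local embedding separates them by $\gtrsim d(x,y)$.
- If $y$ lies in another neighbourhood of that colour, the labels differ, so the images are at least $2n$ apart.
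- If $y$ lies in no such neighbourhood, the distance coordinate separates them by at least $r/3$.

Thus $Q$ embeds with bounded distortion in $(T_{O(n)})^{O(1)}\times\mathbb R^2$.

Finally we reduce the depth to $h$. Put $h'=\lfloor h/2\rfloor$. Send a word of length $O(n)$ to its boundedly many subwords in positions $ih'+1,\dots,(i+2)h'$, possibly truncated or empty. Each coordinate is a $1$-Lipschitz map to $T_h$. Suppose $|w|\ge|w'|$ and the longest common prefix of $w,w'$ has length $l$. Then coordinate $\lfloor l/h'\rfloor$ separates them by at least $\min(h',|w|-l)\gtrsim d(w,w')$. This gives the asserted embedding.

### Step 6. Consequences

The statement about $c_p$ follows because $L_p\oplus_pL_p$ is isometric to $L_p$, and trees embed isometrically in $L_1$.

If $X$ is superreflexive, it has an equivalent $q$-uniformly convex norm for some $q$, by Pisier's theorem. Then (T) gives $c_X(Q)\to\infty$ as $|Q'|\to\infty$.

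If $X$ is not superreflexive, neither is any closed subspace of finite codimension. As in [OR], apply (T) and Mazur's lemma successively to place the boundedly many factors in a finite-dimensional decomposition with bounded constant. This gives $c_X(Q)=O(1)$. ∎

**Remark.** Theorem 1 does not extend to all solvable groups: balls in $\mathbb Z\wr\mathbb Z$ have polynomially growing Euclidean distortion, by the argument of [ANP]. The bound $c_1(Q)=O(1)$ does not extend to all polycyclic groups, because the Heisenberg group does not embed bi-Lipschitzly in $L_1$ [CK].

## Appendix. Proof of (F) for $G\le GL_d(\mathbb Q)$

As in [CT20], we pass to a locally compact group. After inversion, (F) asks for $F\subset B(Cr)$ with $|FB(r)|\le C|F|$. With Haar measure in place of cardinality, this property passes between a group and a cocompact lattice, by thickening with a bounded fundamental domain. So it suffices to prove it for a locally compact group containing $H$ as a cocompact lattice.

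Choose $m$ with $H\le GL_d(\mathbb Z[1/m])$. Let $\nu$ range over $\infty$ and the primes dividing $m$. Let $N$ be the group of unipotent elements of $H$, with rational Lie algebra $\mathfrak n$, and put $\mathfrak n_\nu=\mathfrak n\otimes\mathbb Q_\nu$. The closure $\widehat N$ of $N$ in $\prod_{\nu\mid m}\exp\mathfrak n_\nu$ is open, and $N\cap GL_d(\mathbb Z)$ is cocompact in $\exp\mathfrak n_\infty$. Hence $N$ is a cocompact lattice in $\mathcal N=\exp\mathfrak n_\infty\times\widehat N$, and $H$ is a cocompact lattice in $\mathcal G=\mathcal NH$.

Let $\mathfrak u_\nu\subset\mathfrak n_\nu$ be the Lie algebra generated by all vectors contracted by some element of $H$. It is $H$-invariant, and hence an ideal. Since $\mathcal N$ is open in $\prod_\nu\exp\mathfrak n_\nu$ and normalized by $H$, it contains $U=\prod_\nu\exp\mathfrak u_\nu$.

For a fixed contracted vector $\xi$, conjugation gives $|\exp(\tau\xi)|\lesssim\log(2+|\tau|)$. By induction along the lower central series, each element of $U$ with coordinates at most $e^r$ is a product of boundedly many such exponentials with $|\tau|\le e^{O(r)}$. It therefore has length $O(r)$.

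On $\mathfrak n_\nu/\mathfrak u_\nu$, the group $H$ is triangularizable with eigenvalues of absolute value $1$. Operator norms on $B_H(r)$ thus grow polynomially for $\nu=\infty$ and are bounded for finite $\nu$. Since $\mathcal G/\mathcal N$ is finitely generated abelian, an element of $\mathcal N\cap B(r)$ is a product of polynomially many conjugates of elements of a fixed compact subset of $\mathcal N$, by elements of $H$ of polynomial length. Its image modulo $U$ has polynomially bounded real coordinates and bounded non-archimedean coordinates. So $\mathcal G/U$ has polynomial growth, and its balls are doubling [Br, Theorem 1.1].

Choose bases of the $\mathfrak u_\nu$ adapted to their lower central series, with weights $w_i$. Let $\Omega\subset U$ be the exponential of the box $|\tau_i|\le e^{Crw_i}$. For large $C$,
$$U\cap B(4r)\subset\Omega\subset B(C'r).$$
The Baker–Campbell–Hausdorff formula gives $|\Omega^2|\lesssim|\Omega|$.

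Let $\sigma$ be a length-preserving Borel section of $\mathcal G\to\mathcal G/U$, and put $F=\Omega\,\sigma(B_{\mathcal G/U}(r))$. Then $F\subset B(O(r))$ and $FB(r)\subset\Omega^2\sigma(B_{\mathcal G/U}(2r))$. Haar measure is a product measure in these coordinates, so $|FB(r)|\lesssim|F|$. ∎
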